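\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Sbb}{\mathbb S}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\essinf}{\mathop{\rm ess\,inf}}

\title{The optimal negative moment for uniqueness\\ of scalar BSDEs with Peano-type generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a scalar backward stochastic differential equation (BSDE) with a positive terminal value $\xi$. Up to Lipschitz terms, its generator dominates a Peano-type function $\varphi$ and increases at most $\lambda$ times as fast as $\varphi$. We prove that the solution is unique if $\E[\varphi(\xi)^{1-\lambda}]<\infty$. In particular, no negative moment is needed when $\lambda=1$. This improves a theorem of Fan, Hu and Tang, and removes their concavity assumption on the generator. The exponent is optimal: for every $\lambda>1$ we construct a generator in their class and a bounded $\xi>0$, with negative moments of all orders below $\lambda-1$, for which there is a continuum of bounded positive solutions. We also show that no negative moment is needed when the Peano-type term is deterministic and concave, or is of power type.

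\medskip\noindent
\emph{Keywords:} Backward stochastic differential equation; Peano-type generator; Uniqueness; Negative moment; Strict local martingale. \quad \emph{MSC:} 60H10.
\end{abstract}

\section{Introduction}

Write $\R_+:=[0,\infty)$ and $\R_{++}:=(0,\infty)$, and fix $T>0$ and $p>1$. Let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\F,\p)$, and let $(\F_t)$ be its augmented filtration. We study the nonnegative $L^p$ solutions of
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\dd s-\int_t^T Z_s\dd B_s,\qquad t\in[0,T].
\end{equation}

This equation is well posed when $g$ is Lipschitz \cite{PP}, and more generally when $g$ is monotone in $y$ and Lipschitz in $z$ \cite{BDHPS}. Continuity and linear growth give existence \cite{LSM,Fan}, but not uniqueness. The standard example is $g=\sqrt y$ with $\xi=0$. The same failure occurs for every \emph{Peano-type} function $\varphi$ vanishing at zero, that is, a concave nondecreasing function with $\int_{0^+}{\rm d}x/\varphi(x)<\infty$. For the ordinary differential equation $-y'=\varphi(y)$, a positive terminal value restores uniqueness. For a BSDE the matter is less clear, since a positive random variable need not be bounded away from zero.

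Power generators have been studied in the theory of recursive utility; see Schroder and Skiadas \cite{SS}, and Herdegen, Hobson and Jerome \cite{HHJ}. Wang and Jia \cite{WJ} prove a comparison theorem for related convex quadratic generators that are singular at $y=0$. General Peano-type generators were considered by Fan, Hu and Tang \cite{FHT}, whose work is the closest to ours. They take $g=f+\bar f+\tilde f$. Here $f$ is concave with $f\ge\varphi$ and $0\le f'\le\lambda\varphi'$, the term $\bar f$ is nonnegative and monotone, and $\tilde f$ is Lipschitz, with constant $\tilde\beta$ in $y$. Their main theorem \cite[Theorem 3.2]{FHT} gives uniqueness and a control representation when $\xi>0$ and
\begin{equation}\label{old}
\E\big[\varphi(\xi)^{-\hat p\lambda\exp(2\tilde\beta T)}\big]<\infty\quad\text{for some }\hat p>\frac p{p-1}.
\end{equation}
They also remove \eqref{old} for one explicit family of power generators \cite[Theorem 4.1]{FHT}. This leaves the question of whether \eqref{old} can always be removed and, if not, what the right exponent is.

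We show that it cannot be removed, and that the right condition for $\lambda\ge1$ is
\begin{equation}\label{new}
\E\big[\varphi(\xi)^{-(\lambda-1)}\big]<\infty .
\end{equation}
Theorem \ref{main} proves uniqueness under \eqref{new}, for a class of generators that need not be concave. Theorem \ref{sharp} shows that, for every $\lambda>1$, no smaller exponent works, even in the class of \cite{FHT} with $\bar f=\tilde f=0$. The control representation remains valid under \eqref{new} (Corollary \ref{control}).

The idea is easiest to see for $g=\sqrt y$, where the conclusion is already known. Let $X$ and $Y$ be positive solutions. Put $x_t=(T-t)^2/4$ and $y_t=(\delta+T-t)^2/4$. As observed in \cite{FHT}, we have $X\ge x$. By concavity,
\[
\sqrt{X_t+y_t-x_t}\le\sqrt{X_t}+\sqrt{y_t}-\sqrt{x_t}.
\]
So $X+y-x$ is a supersolution. It stays above $\delta^2/4$, where the generator is Lipschitz. Hence $Y\le X+y-x$, and we let $\delta\to0$.

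In general, linearizing the equation for $Y-X$ produces a weight $\exp(\lambda\int\rho_s\dd s)$, where $\rho$ is a chord slope of $\varphi$. Comparison with the gap between two solutions of the ordinary equation cancels one factor $\exp(\int\rho_s\dd s)$, and \eqref{new} controls the rest. At the critical exponent there is no integrability to spare for H\"older's inequality after a change of measure. We therefore handle the dependence on $z$ by estimating $(Y_s-X_s)^+$ to the variable power $1+\sqrt{T-s}$.

Section 2 contains notation and two lemmas. Section 3 states and proves the main results. Section 4 treats two classes of generators that need no negative moment, and gives a necessary and sufficient condition for uniqueness when $\xi$ may vanish.

\section{Preliminaries}

\subsection{Notations and spaces}

All processes are progressively measurable, and so is $g(\cdot,\cdot,y,z)$ for each $(y,z)\in\R_+\times\R^{1\times d}$. Conditions on generators and drifts are meant ${\rm d}\p\times{\rm d}t$-a.e. For $J\subset\R$, let $L^p(J)$ be the set of $J$-valued, $\F_T$-measurable, $p$-integrable random variables. The spaces $\mathcal S^p(J)$, $\mathcal L^p(J)$ and $\mathcal M^p$ consist of the continuous $J$-valued processes $Y$, the $J$-valued processes $\alpha$ and the $\R^{1\times d}$-valued processes $Z$ for which, respectively,
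\[
\sup_{t\le T}|Y_t|,\qquad \int_0^T|\alpha_t|\dd t,\qquad\Big(\int_0^T|Z_t|^2\dd t\Big)^{1/2}
\]
are $p$-integrable. A \emph{solution} of \eqref{bsde} is a pair in $\mathcal S^p(\R_+)\times\mathcal M^p$ that satisfies it. The component $Y$ determines $Z$.

Let $\Sbb$ be the set of continuous, concave, nondecreasing functions $\varphi:\R_+\to\R_+$ that are positive and $C^1$ on $\R_{++}$ and satisfy
\[
\varphi'(0+)=\infty,\qquad\int_0^1\frac{{\rm d}x}{\varphi(x)}<\infty .
\]
We allow $\varphi(0)>0$. Thus the function written $c+\varphi$ in \cite{FHT} is written $\varphi$ here.

\subsection{Two lemmas}

For a constant exponent, the first lemma is the usual $L^p$ computation of \cite{BDHPS}.

\begin{lem}\label{linear}
Let $\sigma$ be a stopping time with values in $[t,t_1]\subset[0,T]$. Let ${\rm d}R_s=-G_s\dd s+V_s\dd B_s$ on $[t,\sigma]$, with
\[
G_s\le\kappa_sR_s+\gamma|V_s|\quad\text{on }\{R_s>0\},
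\]
where $\gamma\ge0$ is a constant, $\kappa\ge0$, and $\int_t^\sigma\kappa_s\dd s$ is bounded. Let $\pi:[t,t_1]\to(1,\infty)$ be $C^1$ and nonincreasing. Assume either that $R\le1$, or that $\pi$ is constant and $\E[\sup_s(R_s^+)^\pi]<\infty$. Then
\[
\E\big[(R_t^+)^{\pi(t)}\big]\le\E\Big[(R_\sigma^+)^{\pi(\sigma)}\exp\int_t^\sigma\pi(s)\Big(\kappa_s+\frac{\gamma^2}{2(\pi(s)-1)}\Big){\rm d}s\Big].
\]
In particular, $R_\sigma\le0$ implies $R_t\le0$.
\end{lem}

\begin{proof}
Let $S_\sigma$ be the variable inside the last expectation, and define $S_s$ likewise for $s\in[t,\sigma]$. Put $\sigma_n:=\inf\{s\ge t:R_s\le1/n\}\wedge\sigma$. On $[t,\sigma_n)$ we have $\pi'\ln R\ge0$, so the drift of $R^\pi$ is
\[
R^\pi\Big(\pi'\ln R-\pi\frac GR+\frac{\pi(\pi-1)}2\frac{|V|^2}{R^2}\Big)\ge-\pi\Big(\kappa+\frac{\gamma^2}{2(\pi-1)}\Big)R^\pi .
\]
Thus $S$ stopped at $\sigma_n$ is a local submartingale, dominated by an integrable variable. On $\{\sigma_n<\sigma\}$ we have $S_{\sigma_n}\le C/n$, with $C$ independent of $n$. Hence $\E[S_t]\le\E[S_\sigma]+C/n$, and we let $n\to\infty$.
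\end{proof}

We use the following existence theorem (\cite[Theorem 5.1]{Fan}; see also \cite[Remark 3.3(i)]{FHT}). Suppose that a generator on $\R\times\R^{1\times d}$ is continuous in $(y,z)$ and satisfies
\begin{equation}\label{growth}
|g(t,y,z)|\le\bar\alpha_t+C(|y|+|z|)\quad\text{for some }\bar\alpha\in\mathcal L^p(\R_+),\ C>0 .
\end{equation}
Then, for each $\xi\in L^p(\R)$, some pair in $\mathcal S^p(\R)\times\mathcal M^p$ satisfies \eqref{bsde}.

\begin{lem}\label{exist}
Let $g$ be continuous on $\R_+\times\R^{1\times d}$ and satisfy \eqref{growth} and $g(t,y,z)\ge-\beta y-\gamma|z|$, with $\beta,\gamma\ge0$. Let $\xi\in L^p(\R_+)$. Then \eqref{bsde} has a solution.

For any solution $(Y,Z)$, let $\Q\sim\p$ be the Girsanov measure under which
\[
B^\Q_t:=B_t+\gamma\int_0^t\frac{Z_s^\top}{|Z_s|}{\bf 1}_{\{Z_s\ne0\}}\dd s
\]
is a Brownian motion. Then $\e^{-\beta t}Y_t$ is a $\Q$-supermartingale. In particular, $Y>0$ on $[0,T]$ if $\xi>0$.
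\end{lem}

\begin{proof}
Solve the equation with generator $g(t,y^+,z)$. Lemma \ref{linear} for $R=-Y$ gives $Y\ge0$. For any solution,
\[
{\rm d}Y_t=-\big(g(t,Y_t,Z_t)+\gamma|Z_t|\big)\dd t+Z_t\dd B^\Q_t,
\]
and the drift is at most $\beta Y_t$. A nonnegative local supermartingale is a supermartingale, and it is absorbed at zero.
\end{proof}

\section{Main result}

\subsection{Statement of the main result}

Fix $\varphi\in\Sbb$, $\lambda\ge1$ and $\beta,\gamma\ge0$. We use the following assumptions.
\begin{itemize}
\item[(H0)] $g$ is continuous in $(y,z)\in\R_+\times\R^{1\times d}$ and satisfies \eqref{growth}.
\item[(H1)] $g(t,y,z)\ge\varphi(y)-\beta y-\gamma|z|$ for all $y\ge0$ and all $z$.
\item[(H2)] For all $y>x\ge0$ and all $z,\bar z$,
\[
g(t,y,z)-g(t,x,\bar z)\le\lambda\big(\varphi(y)-\varphi(x)\big)+\beta(y-x)+\gamma|z-\bar z| .
\]
\end{itemize}
For $\delta\ge0$, we call an It\^o process $Y\in\mathcal S^p(\R_+)$ a \emph{$\delta$-subsolution} if $Y_T\le\xi$ and ${\rm d}Y_t=-G_t\dd t+Z_t\dd B_t$ with $G_t\le g(t,Y_t,Z_t)$ on $\{Y_t>\delta\}$.

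\begin{thm}\label{main}
Assume {\rm(H0)--(H2)}. Let $\xi\in L^p(\R_{++})$ satisfy $\E[\varphi(\xi)^{1-\lambda}]<\infty$. Then \eqref{bsde} has a unique solution $(Y,Z)$, and $Y>0$.

Moreover, if $Y^n$ is a $\delta_n$-subsolution and $\delta_n\to0$, then $(Y_t^n-Y_t)^+\to0$ in $L^p$ for each $t$. In particular, every $0$-subsolution lies below $Y$.
\end{thm}

In our notation, assumptions (A1)--(A3) of \cite{FHT} amount to the following condition, in which $\lambda>0$ is arbitrary.
\begin{itemize}
\item[(A)] $g=f(t,y)+\bar f(t,y)+\tilde f(t,y,z)$, where each term may be random and satisfies (H0), and:
\begin{itemize}
\item $f$ is concave in $y$ and differentiable on $\R_{++}$, with $f\ge\varphi$ and $0\le f'\le\lambda\varphi'$;
\item $\bar f\ge0$, and $\bar f(t,y)-\bar f(t,x)\le\bar\beta(y-x)$ for $y>x$;
\item $\tilde f(t,0,0)=0$, and $\tilde f$ is $\tilde\beta$-Lipschitz in $y$ and $\gamma$-Lipschitz in $z$.
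\end{itemize}
\end{itemize}
Condition (A) implies (H0)--(H2), with $\beta=\bar\beta+\tilde\beta$ and with $\lambda\vee1$ in place of $\lambda$. The exponent in Theorem \ref{main} is optimal already in this smaller class.

\begin{thm}\label{sharp}
There is $\varphi\in\Sbb$ with $\varphi(0)=0$ for which the following holds. For every $\lambda>1$, $T>0$ and $d\ge1$, there are a bounded generator $g=f(\omega,t,y)$ satisfying {\rm(A)} and a terminal value $\xi\in(0,1)$ such that
\[
\E[\varphi(\xi)^{-r}]\le\E[\xi^{-r}]<\infty\quad\text{for all }0<r<\lambda-1,
\]
and \eqref{bsde} has a continuum of solutions with $Y$ bounded and positive.
\end{thm}

We next recall the control problem of \cite{FHT}. Assume (A) and $\xi\in L^p(\R_{++})$. Fix $\bar p>p/(p-1)$, and define $\tilde p>1$ by $1/\tilde p=1/p+1/\bar p$. Put $f^*(t,q):=\sup_{y\ge0}(f(t,y)-qy)$. Let $\mathcal H$ be the set of processes $q\ge0$ such that $\exp\int_0^Tq_s\dd s\in L^{\bar p}(\R_+)$ and $f^*(\cdot,q_\cdot)\in\mathcal L^p(\R_+)$. For $q\in\mathcal H$, consider the BSDE with terminal value $\xi$ and generator
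\[
q_ty+f^*(t,q_t)+\bar f(t,y)+\tilde f(t,y,z).
\]
It is satisfied by exactly one pair $(\hat Y^q,\hat Z^q)$ whose product with $\exp\int_0^\cdot q_s\dd s$ lies in $\mathcal S^{\tilde p}(\R_{++})\times\mathcal M^{\tilde p}$. This is shown, without any negative moment, at the start of the proof of \cite[Theorem 3.2]{FHT}.

\begin{cor}\label{control}
Assume {\rm(A)}, $\xi\in L^p(\R_{++})$ and $\E[\varphi(\xi)^{-(\lambda-1)^+}]<\infty$. Then \eqref{bsde} has a unique solution, and $Y_t=\essinf_{q\in\mathcal H}\hat Y_t^q$ for each $t$. If $\E[\varphi(\xi)^{-\lambda\bar p}]<\infty$, then $q^*:=f'(\cdot,Y_\cdot)$ belongs to $\mathcal H$ and attains the infimum.
\end{cor}

\begin{rmk}\rm
(i) The theorem of \cite{FHT} assumes \eqref{old} with $\hat p>\bar p$. So each of its conclusions holds under a weaker hypothesis. The exponent for uniqueness no longer depends on $p$, $T$ or the Lipschitz constants.

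(ii) When $\lambda=1$, Theorem \ref{main} applies to every $\xi\in L^p(\R_{++})$. This covers $g=\varphi(y)+\bar f+\tilde f$ for every $\varphi\in\Sbb$. It also covers $g=\sqrt{y+|B_t|}$ and $g=\sqrt{y+T-t}$, for which \cite[Example 3.5]{FHT} requires a negative moment.

(iii) Theorem \ref{sharp} says that $\lambda-1$ is the least exponent valid for all $\varphi\in\Sbb$. A particular $\varphi$ may need less; see Corollary \ref{power}. We do not determine the best condition for each individual $\varphi$.
\end{rmk}

\subsection{Proof of the main result}\label{sec:proof}

We first absorb the linear term of (H1) into $\varphi$. Choose $\eps\in(0,1]$ with $\varphi'(\eps)>2\beta$, and put
\[
\psi(y):=\varphi(0)+\int_0^y\big(\varphi'(x\wedge\eps)-\beta\big)\dd x .
\]
Then $\psi\in\Sbb$, and
\begin{equation}\label{psi}
\psi\ge\varphi/2,\qquad\psi'>\beta,\qquad\varphi'\le\psi'+\beta,\qquad\psi(y)=\varphi(y)-\beta y\ \text{ for }y\le\eps .
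\end{equation}
The function $H(y):=\int_0^y{\rm d}x/\psi(x)$ is a bijection of $\R_+$. Its inverse $m$ satisfies $m'=\psi(m)$ and $m(0)=0$. So $m$ is convex, and
\begin{equation}\label{convex}
m(w+a)-m(w)\ge m(a),\qquad m(a)\le a\,\psi(m(a))\qquad(a,w\ge0).
\end{equation}
Put $\Lambda:=2\lambda+1$. Choose $h\in(0,T\wedge1]$ with $m((\Lambda+1)h)\le\eps$, and let $t_0:=T-h$. The function $k:=\psi'\circ m$ is positive, continuous and nonincreasing on $\R_{++}$. For $0<v\le2h$, define
\[
K(v):=\int_v^{2h}k(w)\dd w=\ln\frac{\psi(m(2h))}{\psi(m(v))},\qquad I(v):=\int_v^{2h}\sqrt w\,k(w)\dd w .
\]
Both functions decrease, and $K$ is convex. We shall use the fact that
\begin{equation}\label{scales}
\liminf_{v\to0^+}\big(I(v)-c\,v\,k(v)\big)<\infty\quad\text{for every }c>0 .
\end{equation}
Indeed, if this fails, then $I(0+)=\infty$ and $I(v)\ge cvk(v)=-c\sqrt v\,I'(v)$ for small $v$. But then $-(\ln I)'(v)\le1/(c\sqrt v)$, so $I$ is bounded near $0$, a contradiction.

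\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{exist} gives existence and positivity. Let $(X,\bar Z)$ be any solution. It suffices to prove the convergence statement with $X$ in place of $Y$. Applied to a constant sequence, it shows that any solution lies below any other.

\medskip\noindent
{\bf Step 1. A lower bound for $X$.} We show that there is a random variable $\eta\in(0,h]$ such that
\begin{equation}\label{lower}
X_s\ge m(\eta+T-s)\ \text{ on }[t_0,T],\qquad X_s\ge\e^{-\beta T}m(h)\ \text{ on }[0,t_0],
\end{equation}
and such that, for every $r>0$,
\begin{equation}\label{moment}
\E[\varphi(\xi)^{-r}]<\infty\quad\Longrightarrow\quad\E\big[\e^{rK(\eta)}\big]<\infty .
\end{equation}
The use of $H(X)$, followed by the inequalities of Jensen and Doob, comes from \cite{FHT}. We arrange it so that nothing is lost in the exponent.

Let $\Q$ be the measure of Lemma \ref{exist} for $(X,\bar Z)$. Under $\Q$, the drift of $H(X_s)-(T-s)$ is
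\[
1-\frac{g(s,X_s,\bar Z_s)+\gamma|\bar Z_s|}{\psi(X_s)}-\frac{\psi'(X_s)}{2\psi(X_s)^2}|\bar Z_s|^2 .
\]
If $s\ge t_0$ and $H(X_s)-(T-s)\le h$, then $X_s\le m(2h)\le\eps$. In that case the drift is nonpositive, by (H1) and \eqref{psi}. By Tanaka's formula,
\[
U_s:=h\wedge\big(H(X_s)-(T-s)\big),\qquad s\in[t_0,T],
\]
is a bounded continuous $\Q$-supermartingale. Since $U_T>0$, its minimum $\eta$ is positive. This gives the first bound in \eqref{lower}. The second follows from $X_{t_0}\ge m(h)$ and Lemma \ref{exist}.

The function $\e^{rK/4}$ is convex and decreasing. The inequalities of Jensen and Cauchy--Schwarz, with Bayes' formula, give
\[
\e^{rK(U_s)/4}\le\E_\Q\big[\e^{rK(U_T)/4}\,\big|\,\F_s\big]\le\e^{\gamma^2T/2}\,\E\big[\e^{rK(U_T)/2}\,\big|\,\F_s\big]^{1/2}.
\]
Take fourth powers and apply Doob's $L^2$ inequality. This yields
\[
\E[\e^{rK(\eta)}]\le4\e^{2\gamma^2T}\,\E[\e^{rK(U_T)}].
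\]
Since $U_T=h\wedge H(\xi)$ and $\psi\ge\varphi/2$, we have $\e^{rK(U_T)}\le C(1+\varphi(\xi)^{-r})$. This proves \eqref{moment}.

\medskip\noindent
{\bf Step 2. A deterministic bound for the difference.} Let $0<u\le h$, and let $Y$ be an $m(u)$-subsolution. Put $D:=Y-X$, write ${\rm d}D_s=-G_s\dd s+V_s\dd B_s$, and define
\[
\rho_s:=\frac{\psi(Y_s)-\psi(X_s)}{Y_s-X_s}{\bf 1}_{\{D_s>0\}}\in[0,\psi'(X_s)],\qquad b:=(1+\lambda)\beta .
\]
By (H2) and \eqref{psi},
\begin{equation}\label{lin}
G_s\le(\lambda\rho_s+b)D_s+\gamma|V_s|\quad\text{on }\{Y_s>X_s\vee m(u)\}.
\end{equation}
On $\{D>0\}$, both $\rho D$ and $\beta D$ are at most $\psi(D)$. Hence $(\lambda\rho+b)D\le\Lambda\psi(D)$ there.

Let $R_s:=D_s-m(u+\Lambda(T-s))$. On $\{R_s>0\}$ inequality \eqref{lin} applies, and
\[
G_s-\Lambda\psi\big(m(u+\Lambda(T-s))\big)\le\Lambda k(u)R_s+\gamma|V_s| .
\]
Since $R_T<0$, Lemma \ref{linear} gives
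\begin{equation}\label{upper}
D_s\le m\big(u+\Lambda(T-s)\big),\qquad s\in[0,T].
\end{equation}
In particular, $D\le1$ on $[t_0,T]$.

\medskip\noindent
{\bf Step 3. A pathwise estimate.} Fix $t\in[t_0,T)$. Put $a:=(\Lambda+1)u$ and $v:=2a+u$, and take $u$ so small that $v<T-t$. Define
\[
y_s:=m(2a+T-s),\qquad\sigma:=\inf\{s\ge t:Y_s\le X_s\vee y_s\}\wedge(T-u),
\]
\[
A:=\int_t^\sigma\rho_s\dd s,\qquad A':=\int_t^\sigma\sqrt{T-s}\,\rho_s\dd s .
\]
On $[t,\sigma)$ inequality \eqref{lin} applies, and $\rho_s\le k(\eta+T-s)\le k(u)$ by \eqref{lower}. Since $\eta+T-t\le2h$, we get
\begin{equation}\label{AA}
A\le K(\eta+u),\qquad A'\le I(\eta+u).
\end{equation}
We claim that
\begin{equation}\label{key}
D_\sigma^+\,\e^{A}\le
\begin{cases}
a\,\psi(\eps)\,\e^{-ak(v)}&\text{on }\{\eta\ge2a\},\\
2a\,\psi(\eps)&\text{on }\{\eta<2a\}.
\end{cases}
\end{equation}
The argument is pathwise, so it does not matter that $\eta$ depends on the future. We may assume $D_\sigma>0$. By \eqref{upper} and the definition of $\sigma$, one of the following holds:
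\[
\text{(i)}\ \ \sigma=T-u\ \text{ and }\ D_\sigma\le m(a);\qquad\qquad\text{(ii)}\ \ X_\sigma<Y_\sigma\le y_\sigma .
\]

Suppose that $\eta\ge2a$. Then $X\ge y$ on $[t,T]$, so (i) holds. By \eqref{convex}, $D_\sigma\le a\psi(\eps)\e^{-K(a)}$. Also $A\le K(2a)\le K(a)-ak(v)$. This gives the first line of \eqref{key}.

Suppose that $\eta<2a$, and put $x_s:=m((\eta\wedge a)+T-s)$. Then $x\le X$ on $[t,T]$, and $y-x\ge m(a)$ by \eqref{convex}. So $D_\sigma\le y_\sigma-x_\sigma$ in both cases (i) and (ii). On $[t,\sigma)$ we have $X_s\ge x_s$ and $Y_s>y_s$. The chord slopes of $\psi$ are nonincreasing in each endpoint, so
\[
\rho_s\le\frac{\psi(y_s)-\psi(x_s)}{y_s-x_s}=-\frac{\rm d}{{\rm d}s}\ln(y_s-x_s).
\]
Therefore $D_\sigma\e^A\le y_t-x_t\le2a\,m'(2h)\le2a\psi(\eps)$. This proves \eqref{key}.

\medskip\noindent
{\bf Step 4. The estimate on $[t_0,T]$.} Below, $C$ is independent of $u$ and $Y$. If $\lambda=1$, apply Lemma \ref{linear} on $[t,\sigma]$ with $\pi\equiv p$. With \eqref{key}, this gives
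\begin{equation}\label{est1}
\E[(D_t^+)^p]\le C\,\E[(D_\sigma^+\e^A)^p]\le Cu^p .
\end{equation}

Now let $\mu:=\lambda-1>0$, and take $\pi(s):=1+\sqrt{T-s}$. Since $D\le1$ and $\int_0^T(T-s)^{-1/2}\dd s<\infty$, Lemma \ref{linear} gives
\begin{equation}\label{weighted}
\E\big[(D_t^+)^{\pi(t)}\big]\le C\,\E\big[D_\sigma^+\e^A\,\e^{\mu A+\lambda A'}\big].
\end{equation}
Since $v=(2\Lambda+3)u$, we have $\lambda v^{3/2}\le\mu u/2$ for small $u$. On $\{\eta<2a\}$, put $w:=\eta+u<v$. By \eqref{AA} and the monotonicity of $k$,
\begin{align*}
\mu A+\lambda A'&\le\mu\big(K(\eta)-uk(w)\big)+\lambda\big(I(v)+v^{3/2}k(w)\big)\\
&\le\mu K(\eta)+\lambda I(v)-\tfrac12\mu u\,k(v).
\end{align*}
On $\{\eta\ge2a\}$, \eqref{AA} gives $\mu A+\lambda A'\le\mu K(\eta)+\lambda I(v)$. On this event \eqref{key} supplies the further factor $\e^{-ak(v)}\le\e^{-\mu uk(v)/2}$. Inserting both cases in \eqref{weighted}, we obtain
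\begin{equation}\label{est2}
\E\big[(D_t^+)^{\pi(t)}\big]\le C\,v\,\e^{\lambda(I(v)-cvk(v))}\,\E\big[\e^{\mu K(\eta)}\big],\qquad c:=\frac{\mu}{2\lambda(2\Lambda+3)} .
\end{equation}
The last expectation is finite by \eqref{moment}. By \eqref{scales}, the right side tends to zero along some sequence $u\to0$.

\medskip\noindent
{\bf Step 5. Conclusion.} For each fixed $u$, the process $Y^n$ is an $m(u)$-subsolution for all large $n$. So \eqref{est1} or \eqref{est2} shows that $(Y_t^n-X_t)^+\to0$ in probability for $t\in[t_0,T)$. These variables are eventually bounded by $1$, so they converge in $L^p$. At $t=T$ they vanish.

On $[0,t_0]$, the process $X$ is bounded below by a positive constant. Fix $u\le h$ with $m(u)$ below this constant. For large $n$, inequality \eqref{lin} then holds on $\{Y^n>X\}$, with $\rho$ bounded uniformly in $n$. Lemma \ref{linear} gives, for $t\le t_0$,
\[
\E\big[((Y_t^n-X_t)^+)^p\big]\le C\,\E\big[((Y_{t_0}^n-X_{t_0})^+)^p\big]\longrightarrow0 .\qedhere
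\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{control}]
Uniqueness follows from Theorem \ref{main}. Let $q\in\mathcal H$, so that $f(t,y)\le q_ty+f^*(t,q_t)$. Lemma \ref{linear} applies to $R=\e^{\int_0^\cdot q_s\dd s}(Y-\hat Y^q)$, with $\pi\equiv\tilde p$ and $\kappa\equiv\bar\beta+\tilde\beta$. It gives $Y\le\hat Y^q$.

Let $f_n(t,\cdot)$ agree with $f(t,\cdot)$ on $[1/n,\infty)$, and with its tangent at $1/n$ on $[0,1/n]$. By Lemma \ref{exist}, the BSDE with generator $f_n+\bar f+\tilde f$ has a solution $Y^n$. This is a $(1/n)$-subsolution of \eqref{bsde}. The process $q_t^n:=f'(t,Y_t^n\vee n^{-1})$ is bounded, and
\[
0\le f^*(t,q_t^n)=f_n(t,Y_t^n)-q_t^nY_t^n\le f(t,Y_t^n\vee1).
\]
Thus $q^n\in\mathcal H$ and $Y^n=\hat Y^{q^n}$. By Theorem \ref{main}, $\hat Y_t^{q^n}\to Y_t$ in $L^p$. This proves the representation.

Finally, $q^*\le\lambda(\psi'(Y)+\beta)$, so \eqref{lower} gives $\int_0^Tq_s^*\dd s\le\lambda K(\eta)+C$. Also $0\le f^*(t,q_t^*)=f(t,Y_t)-q_t^*Y_t\le f(t,Y_t)$. Under the additional moment assumption, \eqref{moment} with $r=\lambda\bar p$ shows that $q^*\in\mathcal H$. The pair $(Y,Z)$ satisfies the controlled equation, and it has the required integrability by H\"older's inequality. Hence $Y=\hat Y^{q^*}$.
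\end{proof}

\subsection{Optimality of the exponent}

The generator below is affine on a narrow band that shrinks to zero as $t\to T$. Inside the band, the discounted solutions differ by multiples of a strict local martingale. Xing \cite{Xing} used strict local martingales to produce additional solutions of BSDEs outside class (D). In our example all the solutions are bounded.

\begin{proof}[Proof of Theorem \ref{sharp}]
{\bf Step 1. The function $\varphi$.} With $L:=\sqrt{\ln(1/y)}$, put
\[
\varphi(0):=0,\qquad\varphi(y):=2yL\e^L\ \text{ for }0<y\le1/\e,\qquad\varphi(y):=2\ \text{ for }y\ge1/\e .
\]
For $y\le1/\e$ we have $\varphi'(y)=\e^L(2L-1-1/L)$. This increases with $L$ and vanishes at $L=1$. Also $\int_0^y{\rm d}x/\varphi(x)=\e^{-L}$. Hence $\varphi\in\Sbb$, and $\varphi(y)\ge y$ on $[0,1]$. In this proof we write
\[
m(u):=\e^{-(\ln u)^2},\qquad 0<u\le1/\e,
\]
so that $m'=\varphi(m)$.

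\medskip\noindent
{\bf Step 2. The affine band.} Put $t_n:=T-\e^{-\sqrt n}$ and $\lambda_n:=\lambda-n^{-1/3}$. Since $\sqrt{n+1}-\sqrt{n-3\ln n}=O(n^{-1/2}\ln n)$, we have
\[
\frac{\varphi'(n^3\e^{-n})}{2\sqrt{n+1}\,\e^{\sqrt{n+1}}}=1-O\big(n^{-1/2}\ln n\big).
\]
So we can fix an integer $n_0\ge4\e^\lambda$ such that $t_{n_0}>0$ and, for all $n\ge n_0$,
\begin{equation}\label{n0}
\lambda_n\ge1,\qquad2\lambda_n\sqrt{n+1}\,\e^{\sqrt{n+1}}\le\lambda\varphi'(n^3\e^{-n}).
\end{equation}
Let $\ell(t):=(\ln(T-t))^2$ on $[t_{n_0},T)$. Then $\ell(t_n)=n$ and $\ell'=2\sqrt\ell\,\e^{\sqrt\ell}=\e^{\ell}\varphi(\e^{-\ell})$. For $t\in[t_n,t_{n+1})$ and $n\ge n_0$, define $q(t):=\lambda_n\ell'(t)$ and
\[
F(t,y):=\int_0^y\varphi'(x)\vee\big(q(t)\wedge\lambda\varphi'(x)\big)\dd x,\qquad b(t):=\int_0^\infty\big(\varphi'(x)-q(t)\big)^+\dd x .
\]
The function $F(t,\cdot)$ is concave and $C^1$ on $\R_{++}$, with $\varphi'\le F'\le\lambda\varphi'$. In particular, $\varphi\le F\le2\lambda$.

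By \eqref{n0}, $q(t)\le\lambda\varphi'(x)$ for $x\le n^3\e^{-n}$. By concavity, $\varphi'(x)\le\ell'(t)\le q(t)$ for $x\ge\e^{-\ell(t)}$. Consequently
\begin{equation}\label{affine}
F(t,y)=q(t)y+b(t)\quad\text{for }t\in[t_n,t_{n+1}),\ \ \e^{-n}\le y\le n^3\e^{-n}.
\end{equation}
Moreover $0\le b\le\varphi(\e^{-\ell})=-(\e^{-\ell})'$, so $\int_{t_n}^{t_{n+1}}b(s)\dd s\le\e^{-n}$.

\medskip\noindent
{\bf Step 3. The data.} For $t\in[t_{n_0},T)$ and $n\ge n_0$, put
\[
\Gamma(t):=\frac{\e^{n_0}}{n_0^2}\exp\int_{t_{n_0}}^tq(s)\dd s,\qquad\Gamma_n:=\Gamma(t_n),\qquad w_n:=\frac{\e^n}{n^2\Gamma_n}.
\]
Then $\Gamma_{n+1}=\e^{\lambda_n}\Gamma_n$. The sequence $w_n$ decreases strictly from $w_{n_0}=1$, and
\begin{equation}\label{tail}
\ln w_n=-(\lambda-1)n+o(n).
\end{equation}
Choose constants $c_n$ such that the independent events $E_n:=\{B^1_{t_{n+1}}-B^1_{t_n}>c_n\}$ have probabilities $w_{n+1}/w_n$. Let $N$ be the first $n\ge n_0$ for which $E_n$ fails. Then $\p(N\ge n)=w_n$, and $\tau:=t_{N+1}$ is a stopping time with $\tau<T$ a.s. Define
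\[
f(\omega,t,y):=\begin{cases}F(t,y),&t_{n_0}\le t<\tau(\omega),\\ \varphi(y),&\text{otherwise},\end{cases}
\qquad\qquad\xi:=m(t_{N+1}-t_N).
\]
This generator is bounded and satisfies (A), and $0<\xi<1$. Since
\[
\frac{\e^{-\sqrt{n+1}}}{2\sqrt{n+1}}\le t_{n+1}-t_n\le\e^{-\sqrt n},
\]
we have $-\ln m(t_{n+1}-t_n)=n+o(n)$. By \eqref{tail}, $\E[\xi^{-r}]<\infty$ for all $0<r<\lambda-1$.

\medskip\noindent
{\bf Step 4. The solutions.} For $t\in[t_n,t_{n+1}]$, put $M_t:=\p(N>n\mid\F_t)/w_{n+1}$. These definitions agree at the endpoints, where $M_{t_n}={\bf 1}_{\{N\ge n\}}/w_n$. So $M$ is a continuous martingale on $[t_{n_0},T)$, which starts at $1$ and vanishes from time $\tau$ on. By independence,
\begin{equation}\label{cond}
\p(N\ge j\mid\F_t)=w_jM_t\qquad(t\in[t_n,t_{n+1}],\ j>n).
\end{equation}
For $t_{n_0}\le t\le\tau$, let
\[
\Xi_t:=\Gamma(\tau)\e^{-N}+\int_t^\tau\Gamma(s)b(s)\dd s .
\]
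The sequence $\Gamma_{j+1}\e^{-j}$ is nondecreasing. Hence, for $t\in[t_n,t_{n+1}]$ and on $\{N\ge n\}$,
\begin{equation}\label{Xi}
\Gamma_{n+1}\e^{-n}\le\Xi_t\le2\sum_{j\ge n}\Gamma_{j+1}\e^{-j}{\bf 1}_{\{N\ge j\}} .
\end{equation}
Since $\Gamma_{j+1}\e^{-j}w_j\le\e^\lambda j^{-2}$, the variable $\Xi_{t_{n_0}}$ is integrable. For $\vartheta\in[0,1]$, define
\[
Y_t^\vartheta:=\frac1{\Gamma(t)}\Big(\E[\Xi_{t_{n_0}}\mid\F_t]-\int_{t_{n_0}}^t\Gamma(s)b(s)\dd s+\vartheta M_t\Big),\qquad t_{n_0}\le t\le\tau .
\]
Thus $\Gamma(t)Y_t^\vartheta=\E[\Xi_t\mid\F_t]+\vartheta M_t$ on $\{t\le\tau\}$, and $Y_\tau^\vartheta=\e^{-N}$. By martingale representation, there is $Z^\vartheta$ such that
\[
{\rm d}Y_t^\vartheta=-\big(q(t)Y_t^\vartheta+b(t)\big)\dd t+Z_t^\vartheta\dd B_t\quad\text{on }[t_{n_0},\tau].
\]

We check that $Y^\vartheta$ stays in the band. Let $t\in[t_n,t_{n+1}]$ and $N\ge n$. The lower bound in \eqref{Xi} gives $Y_t^\vartheta\ge\e^{-n}$. Next,
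\[
\frac{M_t}{\Gamma_n}\le\frac1{w_{n+1}\Gamma_n}\le\e^\lambda(n+1)^2\e^{-n-1}\le\e^\lambda n^2\e^{-n}.
\]
By \eqref{cond}, \eqref{Xi} and $n\ge4\e^\lambda$, it follows that
\[
Y_t^\vartheta\le2\e^\lambda\e^{-n}+\Big(1+2\e^\lambda\sum_{j>n}j^{-2}\Big)\frac{M_t}{\Gamma_n}\le4\e^\lambda n^2\e^{-n}\le n^3\e^{-n}.
\]
By \eqref{affine}, the drift of $Y^\vartheta$ on $[t_{n_0},\tau)$ is therefore $-f(t,Y_t^\vartheta)$.

On $[\tau,T]$, put $Y_t^\vartheta:=m(t_{N+1}-t_N+T-t)$ and $Z^\vartheta:=0$. This starts at $m(T-t_N)=\e^{-N}$, solves $-y'=\varphi(y)$ and ends at $\xi$. Since $N$ is independent of $\F_{t_{n_0}}$, the value
\[
Y_{t_{n_0}}^\vartheta=\frac{\E[\Xi_{t_{n_0}}]+\vartheta}{\Gamma_{n_0}}
\]
is a positive constant. Extend $Y^\vartheta$ to $[0,t_{n_0}]$ by solving $-y'=\varphi(y)$ backward, with $Z^\vartheta:=0$.

Each pair $(Y^\vartheta,Z^\vartheta)$ now satisfies \eqref{bsde}, and $Y^\vartheta$ is bounded and positive. Since $f$ is bounded, so is $\int_0^\cdot Z_s^\vartheta\dd B_s$. Hence $Z^\vartheta\in\mathcal M^p$ for every $p>1$. Different $\vartheta$ give different values at $t_{n_0}$.
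\end{proof}

\section{Sharp results on some special BSDEs}

In the example just constructed, $f$ is random and $\varphi$ is regularly varying of index $1$ at zero. We now show that no such example exists if $f$ is deterministic, or if the index is less than $1$.

\begin{thm}\label{special}
Assume {\rm(H0)}. Assume also {\rm(H1)} and {\rm(H2)} with $\lambda=1$ and with $\varphi(\cdot)$ replaced by a function $\phi(\omega,t,\cdot)\ge0$ of one of the following kinds:
\begin{itemize}
\item[\rm(a)] $\phi$ is deterministic and measurable, is continuous and concave in $y$, and $\int_0^T\phi(t,1)\dd t<\infty$;
\item[\rm(b)] for some constant $\theta\in(0,1)$, the map $y\mapsto y^{-\theta}\phi(\omega,t,y)$ is nonincreasing on $\R_{++}$.
\end{itemize}
Then \eqref{bsde} has a unique solution for every $\xi\in L^p(\R_{++})$.
\end{thm}

Case (b) contains \cite[Theorem 4.1]{FHT}, where $\phi=k_1(t)^{1-\theta}y^\theta+k_4(t)$ and $g-\phi=k_2(t)y+k_3(t)|z|$ with $k_3\ge0$. We borrow the power change of variables used there, but need neither convexity nor homogeneity in $z$. Conditions like (b) are classical for sublinear elliptic equations; see \cite{BO}.

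\begin{proof}
Existence and positivity follow from Lemma \ref{exist}. Let $(X,\bar Z)$ and $(Y,Z)$ be solutions. We show that $Y\le X$.

\medskip\noindent
{\bf Case (a).} For $c>0$, the function $\phi(t,\cdot)$ is Lipschitz on $[c,\infty)$ with constant $\phi(t,c)/c$, which is integrable in $t$. So, for $\delta>0$, the problem
\[
-y'=\phi(t,y)-\beta y,\qquad y(T)=\delta,
\]
has a unique solution $y^\delta$, and $y^\delta\ge c_\delta:=\delta\e^{-\beta T}$. As $\delta\downarrow0$, it decreases to a solution $y^0\ge0$ with terminal value $0$.

First take $R:=1-X/y^\delta$. In the notation of Lemma \ref{linear}, $V=-\bar Z/y^\delta$. On $\{X<y^\delta\}$, assumption (H1) and concavity give
\[
G=\frac1{y^\delta}\Big(\frac X{y^\delta}\phi(t,y^\delta)-\beta X-g(t,X,\bar Z)\Big)\le\gamma|V| .
\]
Hence $\E[(R_t^+)^p]\le C\,\p(\xi<\delta)$, with $C$ independent of $\delta$. Letting $\delta\to0$, we get
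\begin{equation}\label{y0}
X\ge y^0 .
\end{equation}

Next put $\nu_t:=\e^{2\beta(T-t)}\ge1$ and $\chi:=\nu(y^\delta-y^0)$. By \eqref{y0}, $X+\chi\ge y^\delta\ge c_\delta$. By \eqref{y0} and concavity,
\[
\phi(t,X+\chi)-\phi(t,X)\le\nu\big(\phi(t,y^\delta)-\phi(t,y^0)\big)=-\chi'-\beta\chi .
\]
Now take $R:=Y-X-\chi$. On $\{R>0\}$, assumption (H2) yields
\[
G=g(t,Y,Z)-g(t,X,\bar Z)+\chi'\le\Big(\frac{\phi(t,c_\delta)}{c_\delta}+\beta\Big)R+\gamma|Z-\bar Z| .
\]
By Lemma \ref{linear}, $Y\le X+\chi$. We let $\delta\to0$.

\medskip\noindent
{\bf Case (b).} We use only that $X>0$ on $[0,T)$. Put $\alpha:=1-\theta$ and
\[
R:=\big((Y^\alpha-X^\alpha)^+\big)^{1/\alpha}\in[0,Y].
\]
Where $Y>X>0$, write
\[
w:=Y^\alpha-X^\alpha,\quad\zeta:=Z/Y,\quad\bar\zeta:=\bar Z/X,\quad W:=Y^\alpha\zeta-X^\alpha\bar\zeta,\quad J:=X^\alpha|\zeta-\bar\zeta|,
\]
and $\Delta:=Y^{-\theta}g(s,Y,Z)-X^{-\theta}g(s,X,\bar Z)$. We have the identity
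\[
|W|^2-w\big(Y^\alpha|\zeta|^2-X^\alpha|\bar\zeta|^2\big)=X^\alpha Y^\alpha|\zeta-\bar\zeta|^2 .
\]
So, as long as $Y>X>0$, It\^o's formula gives ${\rm d}R=-G\dd s+V\dd B$ with
\begin{equation}\label{GV}
V=\frac RwW,\qquad G=\frac Rw\Big(\Delta-\frac\theta{2w}X^\alpha Y^\alpha|\zeta-\bar\zeta|^2\Big)\le\frac Rw\Big(\Delta-\frac{\theta J^2}{2w}\Big).
\end{equation}
By (b), the contribution of $\phi$ to $\Delta$ is nonpositive. Bounding $g-\phi$ by (H1) and (H2), we get
\[
\Delta\le Y^{-\theta}\big(\beta(Y-X)+\gamma|Z-\bar Z|\big)+(X^{-\theta}-Y^{-\theta})\big(\beta X+\gamma|\bar Z|\big).
\]
Let $e_1:=(Y-X)Y^{-\theta}$ and $e_2:=X^\alpha-XY^{-\theta}$. Then $0\le e_2\le e_1\le w/\alpha$, the last step by concavity of $y^\alpha$. Also $Z-\bar Z=(Y-X)\zeta+X(\zeta-\bar\zeta)$ and $w|\zeta|\le|W|+J$. Therefore
\[
\Delta\le(e_1+e_2)(\beta+\gamma|\zeta|)+\gamma J\le\frac1\alpha\big(2\beta w+2\gamma|W|+3\gamma J\big).
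\]
Insert this in \eqref{GV} and maximize over $J$ to obtain
\[
G\le\Big(\frac{2\beta}\alpha+\frac{9\gamma^2}{2\theta\alpha^2}\Big)R+\frac{2\gamma}\alpha|V| .
\]
For $t<t_1<T$, apply Lemma \ref{linear} with $\sigma:=\inf\{s\ge t:R_s\le1/n\}\wedge t_1$. It gives $\E[R_t^p]\le C(n^{-p}+\E[R_{t_1}^p])$, with $C$ independent of $n$ and $t_1$. Let $n\to\infty$ and $t_1\to T$. Since $R_T=0$ and $R\le Y$, we conclude that $R_t=0$.
\end{proof}

\begin{cor}\label{power}
Assume {\rm(A)}, with any $\lambda>0$. Suppose either that $f$ is deterministic, or that there are $\kappa\in(0,1)$ and $y_0>0$ such that
\begin{equation}\label{index}
\varphi(\kappa y)\ge2\kappa\,\varphi(y)\quad\text{for }0<y\le y_0 .
\end{equation}
Then \eqref{bsde} has a unique solution for every $\xi\in L^p(\R_{++})$.
\end{cor}

Condition \eqref{index} holds whenever $\varphi$ is regularly varying at zero with index less than $1$. An example is $\varphi(y)=y^\theta|\ln y|^r$ near zero, with $\theta\in(0,1)$ and $r\in\R$.

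\begin{proof}
If $f$ is deterministic, take $\phi=f$ in case (a). Under \eqref{index}, choose $j\ge1$ with $2^j\ge2\lambda$, and put $\kappa_1:=\kappa^j$. For $y\le y_0$, concavity and (A) give
\[
f(t,y)-(1-\kappa_1)yf'(t,y)\ge f(t,\kappa_1y)\ge\varphi(\kappa_1y)\ge2\lambda\kappa_1\varphi(y)\ge2\kappa_1yf'(t,y).
\]
Thus $yf'\le\theta f$ on $(0,y_0]$, with $\theta:=1/(1+\kappa_1)$. So $\phi(t,y):=f(t,y\wedge y_0)$ satisfies (b). The remainder $f-\phi$ is nonnegative and $\lambda\varphi'(y_0)$-Lipschitz. Theorem \ref{special} therefore applies with a larger $\beta$.
\end{proof}

Finally, we allow $\xi$ to vanish. Uniqueness can then fail even if $\xi\not\equiv0$, as an example in the introduction of \cite{FHT} shows. The next result says exactly when it fails. The solution that it singles out is analogous to the proper solutions of \cite{HHJ}.

\begin{cor}\label{zero}
Let $g$ be as in Theorem \ref{special}, with $g(t,0,0)=0$. Suppose that, for some $\varphi\in\Sbb$, either $\phi=\varphi$, or $\phi\ge\varphi$ and {\rm(b)} holds. Let $\xi\in L^p(\R_+)$. Then \eqref{bsde} has exactly one solution that is positive on $[0,T)$, and it is the largest solution. It is the only solution if and only if
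\begin{equation}\label{criterion}
\p(\xi>0\mid\F_t)>0\quad\text{a.s., for every }t<T .
\end{equation}
\end{cor}

\begin{proof}
Let $y^0$ be the function constructed in case (a) for $\varphi$. In the notation of Section \ref{sec:proof}, $y_t^0=m(T-t)$ on $[T-h,T]$. Since $\e^{-\beta t}y_t^0$ is nonincreasing, $y^0>0$ on $[0,T)$. Solve the BSDE with generator $g(t,y\vee y_t^0,z)$. By (H1) and Lemma \ref{linear} for $R=y^0-Y$, we have $Y\ge y^0$. So $Y$ solves \eqref{bsde} and is positive on $[0,T)$.

Let $X$ be any solution that is positive on $[0,T)$. Under (b), the proof of Theorem \ref{special} shows that $X$ dominates every solution. If $\phi=\varphi$, apply \eqref{y0} with horizon $T-u$. Since the ordinary equation is autonomous, this gives $X_t\ge y_{t+u}^0$ for $t\le T-u$. Hence $X\ge y^0$, and the rest of case (a) shows again that $X$ dominates every solution. This proves the first assertion.

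If \eqref{criterion} holds, then $\E_\Q[\xi\mid\F_t]>0$ for every $\Q\sim\p$ and $t<T$. By Lemma \ref{exist}, every solution is positive on $[0,T)$, so there is only one.

If \eqref{criterion} fails, there are $t_1<T$ and $E\in\F_{t_1}$ with $\p(E)>0$ and $\xi{\bf 1}_E=0$. By Lemma \ref{exist}, the BSDE with generator $(1-{\bf 1}_E{\bf 1}_{\{t>t_1\}})g$ has a solution $(Y,Z)$. For $t\ge t_1$ we have ${\bf 1}_EY_t=\E[{\bf 1}_E\xi\mid\F_t]=0$, so $(Y,Z)$ vanishes on $E\times(t_1,T]$. Since $g(t,0,0)=0$, this pair solves \eqref{bsde}. It is not positive on $[0,T)$, so it is a second solution.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BO} H. Brezis and L. Oswald, Remarks on sublinear elliptic equations, \emph{Nonlinear Anal.} 10 (1986), 55--64.

\bibitem{BDHPS} Ph. Briand, B. Delyon, Y. Hu, E. Pardoux and L. Stoica, $L^p$ solutions of backward stochastic differential equations, \emph{Stochastic Process. Appl.} 108 (2003), 109--129.

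\bibitem{Fan} S. Fan, Bounded solutions, $L^p$ $(p>1)$ solutions and $L^1$ solutions for one dimensional BSDEs under general assumptions, \emph{Stochastic Process. Appl.} 126 (2016), 1511--1552.

\bibitem{FHT} S. Fan, Y. Hu and S. Tang, Uniqueness of adapted solutions to scalar BSDEs with Peano-type generators, arXiv:2510.21446 (2025).

\bibitem{HHJ} M. Herdegen, D. Hobson and J. Jerome, Proper solutions for Epstein--Zin stochastic differential utility, arXiv preprint (2021).

\bibitem{LSM} J.-P. Lepeltier and J. San Mart\'{\i}n, Backward stochastic differential equations with continuous coefficient, \emph{Statist. Probab. Lett.} 32 (1997), 425--430.

\bibitem{PP} E. Pardoux and S. Peng, Adapted solution of a backward stochastic differential equation, \emph{Systems Control Lett.} 14 (1990), 55--61.

\bibitem{SS} M. Schroder and C. Skiadas, Optimal consumption and portfolio selection with stochastic differential utility, \emph{J. Econom. Theory} 89 (1999), 68--126.

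\bibitem{WJ} W. Wang and G. Jia, Quadratic BSDEs with singular generators and unbounded terminal conditions: theory and applications, arXiv:2503.11443 (2025).

\bibitem{Xing} H. Xing, On backward stochastic differential equations and strict local martingales, \emph{Stochastic Process. Appl.} 122 (2012), 2265--2291.
\end{thebibliography}

\end{document}
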